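\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}_J}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Um}{U_{\max}}
\newcommand{\sMF}{s_{\rm MF}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{Optimal Conditions for Exactness of the Mean-Field Theory\\ in the Microcanonical Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a classical spin system with a nonadditive long-range interaction has the same microcanonical entropy as its mean-field model. The known necessary condition and the known sufficient condition involve the largest nontrivial interaction eigenvalue $\Um$, and they are far apart. We obtain a single condition that is necessary and sufficient for exactness for all potentials with a given $\Um$. We then prove two results that need no analysis of the mean-field model. For every spin with $n$ states, the mean-field theory is exact at all energies, fields and positive-semidefinite couplings if $\Um\le 1/n$, whereas it can fail at $\Um=e/n$. For the interaction $1/r^\alpha$ it is exact in the much wider range $\alpha\le c_d/\log n$, and this order is also optimal. For the two-dimensional $1/r$ Potts model with annealed vacancies, exactness follows for all parameters. For the model with $R$ invisible states, the range of exactness is extended from $R\le12$ to $R\le47$.
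\end{abstract}

\section{Introduction}

When a pair interaction decays as $1/r^\alpha$ with $\alpha$ below the dimension $d$, the energy is not additive. The microcanonical entropy may then be nonconcave, so that the ensembles differ and the specific heat may be negative \cite{BMR,CDR}. Most of what is known about these effects comes from mean-field models, in which all pairs of spins are coupled equally. It is therefore important to know when a decaying interaction gives the same thermodynamics as the infinite-range one. This property is called \emph{exactness of the mean-field theory}.

Exactness was conjectured by Cannas, de Magalh\~aes and Tamarit \cite{Cannas}. Mori proved it in the canonical ensemble and showed that it can fail at fixed magnetization \cite{Mori2010,Mori2011}. In the microcanonical ensemble, it was obtained for the Ising model by Barr\'e \cite{Barre} and for vector spins by Campa, Giansanti and Moroni \cite{CGM}.

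The general microcanonical problem was treated by Mori in \cite{Mori}, which is our starting point. He showed that exactness holds wherever the two ensembles of the mean-field model agree. For the remaining energies he derived a necessary condition from local stability and a sufficient condition from an upper bound on the entropy. Both depend on the potential only through one number $\Um$, and he pointed out that the upper bound is not optimal. The gap is visible in his two examples, both with $d=2$ and $\alpha=1$. For the Potts model with annealed vacancies, the window $0.49\lesssim D\le0.5$ of the vacancy field was left undecided. For the Potts model with $R$ invisible states, exactness was found for $R\le12$ and instability for $R\gtrsim260$. The same conditions were later carried over to quantum spins \cite{MoriQ}; see also the review \cite{Mori2013}. To our knowledge they have not been sharpened.

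A related question appears in the theory of large deviations under the name of replica symmetry. Lubetzky and Zhao \cite{LZ} and Mukherjee and Bhattacharya \cite{MB} obtained convex-minorant criteria for Bernoulli variables, which are analogous to the condition of ensemble equivalence. Our concern is the region where such criteria fail.

We prove three general results. Theorem~\ref{th:opt} gives the least upper bound of the entropy over all potentials with a given $\Um$, and hence a necessary and sufficient condition for exactness in this class. Theorem~\ref{th:univ} shows that $\Um\le1/n$ guarantees exactness for \emph{every} model with $n$ states per site, however nonconcave its entropy may be. Theorem~\ref{th:power} shows that for power laws the corresponding threshold in $\alpha$ is of order $1/\log n$. We then return to the two examples of \cite{Mori}. The second one also shows that $\Um$ cannot decide exactness for an individual potential, so that Theorem~\ref{th:opt} must refer to a class of potentials.

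\section{Model}

As in \cite{Mori}, we place $N=L^d$ bounded spins $\sigma_i\in\mathbb R^q$ on a periodic cubic lattice, with Hamiltonian
\begin{equation}
H=-\frac12\sum_{i,j}K(\bm r_i-\bm r_j)\,\sigma_i^{\rm T}J\sigma_j-h\cdot\sum_i\sigma_i .
\label{eq:H}
\end{equation}
The matrix $J$ is symmetric and positive semidefinite throughout, and we write $|v|_J^2=v^\dagger Jv$. In the non-additive limit, $L^dK(L\bm x)$ tends to an even function $U(\bm x)\ge0$ on the torus $\mathbb T^d=[-\frac12,\frac12)^d$, normalized by $\int U=1$. We call $U$ the potential. Its interaction eigenvalues are
\[
U_{\bm k}=\int U(\bm x)\cos(2\pi\bm k\cdot\bm x)\,d\bm x\quad(\bm k\in\mathbb Z^d),
\qquad \Um=\sup_{\bm k\ne0}U_{\bm k}\in[0,1).
\]
The power-law potential is $U(\bm x)=\kappa_\alpha|\bm x|^{-\alpha}$ with $0\le\alpha<d$. The mean-field model is $U\equiv1$, and its energy per spin at magnetization $m$ is
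\[
\cE(m)=-\tfrac12|m|_J^2-h\cdot m .
\]

An \emph{$n$-state model} is one in which each site has $n\ge2$ states, carrying vectors $\sigma(1),\dots,\sigma(n)$ that need not be distinct. We may then replace $\sigma(a)$ by the unit vector $\ee_a\in\mathbb R^n$, $J$ by the positive-semidefinite matrix $(\sigma(a)^{\rm T}J\sigma(b))_{a,b}$, and $h$ by $(h\cdot\sigma(a))_a$. This leaves $H$ unchanged, and the magnetization becomes a probability vector $p$. We call this the occupation representation.

\section{Microcanonical entropy}

Let $\omega(m)$ be the entropy per spin of free spins with magnetization $m$. It is concave and upper semicontinuous on the convex hull of the spin values. In the occupation representation,
\[
\omega(p)=\sum_{a=1}^n\eta(p_a),\qquad \eta(t)=-t\log t .
\]
Coarse graining \cite{BBDR,Mori2011,Mori} expresses the microcanonical entropy as
\begin{align}
s_U(\ve)&=\sup_{m(\cdot)}\Big\{\int\omega(m(\bm x))\,d\bm x:\ \cU[m]\le\ve\Big\},\label{eq:s}\\
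\cU[m]&=\cE(\hat m_0)-\frac12\sum_{\bm k\ne0}U_{\bm k}|\hat m_{\bm k}|_J^2,\label{eq:U}
\end{align}
where $\hat m_{\bm k}$ are the Fourier coefficients of the profile $m(\bm x)$. We take this known formula as given. As in \cite{Mori}, negative temperatures are excluded. Below the infinite-temperature energy, the constraint in \eqref{eq:s} may be replaced by an equality, because moving a profile toward the maximizer of $\omega$ does not lower its entropy.

Uniform profiles give
\[
s_U(\ve)\ge\sMF(\ve)=\max\{\omega(m):\cE(m)\le\ve\},
\]
and exactness means equality. We only consider energies with $\sMF(\ve)>-\infty$. The upper bound of \cite{Mori} is
\begin{equation}
s_U(\ve)\le\min\Big\{\sMF^{**}(\ve),\ \sup_{\ve'\ge\ve}\Big[\sMF(\ve')-\frac{\beta_{\rm conv}}{\Um}(\ve'-\ve)\Big]\Big\}.
\label{eq:Mori}
\end{equation}
Here $\sMF^{**}$ is the concave envelope of $\sMF$, and $\beta_{\rm conv}$ is the largest $\beta$ for which $\beta\cE-\omega$ is convex.

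\section{Optimal upper bound of the microcanonical entropy}

A \emph{mixture} is a random magnetization $X$. We put $\Var X=\E|X-\E X|_J^2$, and for $0\le u<1$ we define
\begin{equation}
\cE_u(X)=\cE(\E X)-\frac u2\Var X,\qquad
S_u(\ve)=\sup\{\E\,\omega(X):\cE_u(X)\le\ve\}.
\label{eq:Su}
\end{equation}

\begin{theorem}\label{th:opt}
Let $0\le u<1$.
\begin{enumerate}
\item[(i)] $\sup\{s_U(\ve):\Um=u\}=S_u(\ve)$, even if only smooth positive potentials are allowed. The supremum in \eqref{eq:Su} is attained by a mixture with at most $q+3$ values.
\item[(ii)] The mean-field theory is exact at energy $\ve$ for every potential with $\Um=u$ if and only if
\begin{equation}
u\le u_c(\ve):=\inf\Big\{\frac{2[\cE(\E X)-\ve]}{\Var X}:\ \E\,\omega(X)>\sMF(\ve),\ \Var X>0\Big\},
\label{eq:uc}
\end{equation}
where $\inf\emptyset=\infty$.
\item[(iii)] Suppose that a finitely valued $X$ with mean $m$ attains $S_u(\ve)<\max\omega$. Then there is $T\ge0$ such that every value of $X$ maximizes $T\omega+\mathcal L$, where
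\[
\mathcal L(y)=\frac u2|y|_J^2+\big(h+(1-u)Jm\big)\cdot y .
\]
\end{enumerate}
\end{theorem}

\subsection{Meaning of the bound}

Both $S_u$ and $u_c$ are determined by finite-dimensional problems that contain only mean-field quantities. Every bound that uses only $\Um$, including \eqref{eq:Mori}, is at least $S_{\Um}$. The extremal potentials approach $1-u+u\delta(\bm x)$, a mean-field interaction plus a van der Waals one. Part (iii) says that an optimal mixture consists of coexisting canonical phases of the mean-field model with coupling $uJ$, in a field that the mixture itself produces.

\subsection{Derivation of Theorem~\ref{th:opt}}

The laws of mixtures form a weakly compact set, on which $\cE_u$ is continuous and $\E\,\omega$ is upper semicontinuous. Hence \eqref{eq:Su} has a maximizer. Both $\cE_u(X)$ and $\E\,\omega(X)$ depend only on the mean of the vector $(X,|X|_J^2,\omega(X))\in\mathbb R^{q+2}$. By Carath\'eodory's theorem, any mixture of finite entropy can thus be replaced by one with at most $q+3$ values.

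For the upper bound we use Mori's replacement of every $U_{\bm k}$ by $\Um$ \cite{Mori2010,Mori2011}. Let $X=m(\bm x)$ with $\bm x$ uniformly distributed. Parseval's identity gives $\cU[m]\ge\cE_u(X)$ whenever $\Um\le u$, so $s_U\le S_u$.

For the converse, let $F_M$ be the Fejér kernel with Fourier coefficients $\prod_j(1-|k_j|/M)_+$, and put
\[
U^{(M)}=1-u_M+u_MF_M,\qquad u_M=\frac{uM}{M-1}.
\]
For large $M$ this is a smooth positive potential with $\Um=u$, and $U^{(M)}_{\bm k}\to u$ for each $\bm k\ne0$. Let $X$ be finitely valued, with finite entropy and $\cE_u(X)\le\ve$. Take a step profile with the law of $X$. By dominated convergence its energy tends to $\cE_u(X)$. It is therefore admissible in \eqref{eq:s} for large $M$ if $\cE_u(X)<\ve$, and also if $\Var X=0$.

Otherwise $X$ has two values with $|y-y'|_J>0$. Moving a weight $t$ from one to the other changes $\cE_u$ by
\begin{equation}
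ct-\tfrac12(1-u)\,t^2|y-y'|_J^2
\label{eq:shift}
\end{equation}
for some constant $c$. This is negative for small $t$ of a suitable sign, while the entropy changes by $O(t)$. This proves (i).

By (i), exactness fails for some potential if and only if some $X$ has $\E\,\omega(X)>\sMF(\ve)$ and $\cE_u(X)\le\ve$. By concavity such an $X$ has $\omega(\E X)>\sMF(\ve)$, so $\cE(\E X)>\ve$ and $\Var X>0$. By \eqref{eq:shift} we may then require $\cE_u(X)<\ve$. A mixture with these properties exists exactly when $u>u_c(\ve)$, which is (ii).

For (iii), note that every mixture $X'$ satisfies
\[
\cE_u(X')=-\E\mathcal L(X')+\tfrac12(1-u)\big(|m|_J^2-|\E X'-m|_J^2\big).
\]
So no $X'$ has both $\E\mathcal L(X')>\E\mathcal L(X)$ and $\E\,\omega(X')>\E\,\omega(X)$. The pairs $(\E\,\omega(X'),\E\mathcal L(X'))$ form a convex set. By separation there are $\lambda_0,\lambda_1\ge0$, not both zero, such that $X$ maximizes $\E[\lambda_0\omega+\lambda_1\mathcal L]$ among all mixtures. Since $\E\,\omega(X)<\max\omega$, we have $\lambda_1>0$, and we take $T=\lambda_0/\lambda_1$. \qed

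\section{Exactness for all $n$-state models}

The threshold $u_c$ depends on the energy, the couplings and the field. For discrete spins it has a lower bound that depends on none of them.

\begin{theorem}\label{th:univ}
Let $\nu=n-1$ for even $n$ and $\nu=n$ for odd $n$.
\begin{enumerate}
\item[(i)] If $\Um\le1/\nu$, then $s_U(\ve)=\sMF(\ve)$ for every $n$-state model and every $\ve$. If $\Um<1/\nu$, every equilibrium profile is uniform.
\item[(ii)] For $n\ge3$ and $e/n\le u<1$, there are an $n$-state model, a smooth positive potential with $\Um=u$, and an energy at which $s_U>\sMF$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with uniform states}

We use the occupation representation. The spatial average $\bar p$ of a profile $p(\bm x)$ has more entropy than the profile, but it may also have more energy. Our plan is to spend the surplus entropy on a random displacement of $\bar p$, which lowers the energy on average because $\cE$ is concave. Define
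\begin{gather*}
\Delta=\omega(\bar p)-\int\omega(p(\bm x))\,d\bm x,\qquad
\cK=\{\text{probability vectors }y:\ \omega(y)\ge\omega(\bar p)-\Delta\},\\
G=\sum_{\bm k\ne0}U_{\bm k}|\hat p_{\bm k}|_J^2,\qquad
V=2\Big[\cE(\bar p)-\min_{\cK}\cE\Big]\ge0 .
\end{gather*}

\begin{lemma}\label{lem:comp}
(a) If a random vector $Y\in\cK$ has mean $\bar p$, then $\Var Y\le V$. In particular, for $t,t'\ge0$,
\begin{equation}
\bar p+tv\in\cK\ \text{ and }\ \bar p-t'v\in\cK\quad\Longrightarrow\quad tt'|v|_J^2\le V .
\label{eq:chord}
\end{equation}
(b) If $G\le V$ for all profiles, the mean-field theory is exact at all energies. If $G\le\vartheta V$ for all profiles with some $\vartheta<1$, every equilibrium profile is uniform.
\end{lemma}

\begin{proof}
Part (a) follows from $\E\,\cE(Y)=\cE(\bar p)-\frac12\Var Y$, and from the fact that a centered variable with values $t,-t'$ has variance $tt'$.

For (b), the minimizer $y$ of $\cE$ on $\cK$ has at least the entropy of the profile, and $\cE(y)=\cU[p]-\frac12(V-G)$. This gives exactness. Now let $G\le\vartheta V$ and let $p$ be nonuniform, so that $\Delta>0$. If $V>0$, a small step from $y$ toward $\bar p$ gives a uniform state with larger entropy and smaller energy than $p$. If $V=0$, then $\bar p$ has larger entropy and no larger energy. In both cases $p$ is not a maximizer.
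\end{proof}

\subsection{Derivation of Theorem~\ref{th:univ}}

For $0\le t\le1$, direct integration gives $\eta(t)=\int_0^\infty[\log(1+t/\tau)-t\log(1+1/\tau)]\,d\tau$, with a nonnegative integrand. Hence
\begin{equation}
\eta(t)+\eta(t')=\int_0^\infty\Big[\log\Big(1+\frac{t+t'}\tau+\frac{tt'}{\tau^2}\Big)-(t+t')\log\Big(1+\frac1\tau\Big)\Big]d\tau .
\label{eq:pair}
\end{equation}
The entropy of a pair of states is thus jointly concave in the sum and the product of their occupations. Such representations of entropy by symmetric polynomials are due to Fannes \cite{Fannes} and to Jozsa and Mitchison \cite{JM}.

Let $C_{ab}=\int p_ap_b\,d\bm x-\bar p_a\bar p_b$ and $c_{ab}=\max(-C_{ab},0)$. The rows of $C$ sum to zero, so $C=-\sum_{a<b}C_{ab}(\ee_a-\ee_b)(\ee_a-\ee_b)^{\rm T}$. By Parseval's identity,
\[
G\le\Um\operatorname{tr}(JC)\le\Um\sum_{a<b}c_{ab}|\ee_a-\ee_b|_J^2 .
\]
The round-robin schedule partitions the pairs $\{a,b\}$ into $\nu$ families, each consisting of disjoint pairs. Hence one family $\mathcal M$, from which we drop the pairs with $c_{ab}=0$, satisfies
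\begin{equation}
G\le\nu\,\Um\sum_{\{a,b\}\in\mathcal M}c_{ab}|\ee_a-\ee_b|_J^2 .
\label{eq:match}
\end{equation}

For each pair in $\mathcal M$, consider the equation
\[
(\bar p_a+t)(\bar p_b-t)=\int p_ap_b\,d\bm x,\qquad\text{that is,}\qquad t^2+(\bar p_a-\bar p_b)t-c_{ab}=0 .
\]
Its roots have opposite signs and product $-c_{ab}$. Let $t_{ab}$ be the centered random variable supported on the two roots; its variance is $c_{ab}$. We take these variables independent and set
\[
Y=\bar p+\sum_{\{a,b\}\in\mathcal M}t_{ab}(\ee_a-\ee_b).
\]
For every outcome, $Y_a+Y_b=\int(p_a+p_b)$ and $Y_aY_b=\int p_ap_b$. Both are nonnegative, so $Y$ is a probability vector. Jensen's inequality in \eqref{eq:pair} gives
\[
\eta(Y_a)+\eta(Y_b)\ge\int[\eta(p_a)+\eta(p_b)]\,d\bm x .
\]
For an unpaired state, $\eta(\bar p_a)\ge\int\eta(p_a)$ by concavity. Thus $Y\in\cK$ for every outcome. The sum in \eqref{eq:match} equals $\Var Y$, so $G\le\nu\,\Um V$. Lemma~\ref{lem:comp} now yields (i).

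For (ii), let a scalar spin equal $1$ in one state and $0$ in the other $n-1$ states. Then
\begin{equation}
\omega(m)=\eta(m)+\eta(1-m)+(1-m)\log(n-1),
\label{eq:one}
\end{equation}
which decreases on $[1/n,1]$. Put $b=e/n$, $J=1$ and $h=-b/2$, so that $\cE(m)=m(b-m)/2$. For $\ve<0$, a uniform state needs $m>b$, and therefore $\sMF(\ve)\le\omega(b)$. Since $\eta(1-b)\le b-b^2/2$,
\[
\omega(b)-\omega(0)\le b\Big[\log\frac n{n-1}-\frac e{2n}\Big]<0\qquad(n\ge3).
\]
Let $X=1$ with probability $t$ and $X=0$ otherwise. Then $\ve:=\cE_u(X)=\frac t2[b-u-(1-u)t]<0$, while $\E\,\omega(X)=(1-t)\omega(0)>\omega(b)$ for small $t>0$. Hence $S_u(\ve)>\sMF(\ve)$, and Theorem~\ref{th:opt} gives (ii). \qed

\section{Exactness for power-law interactions}

For a power law, $\Um$ is of order $\alpha$, so Theorem~\ref{th:univ} covers $\alpha\lesssim1/n$. The counterexample above, however, uses a very small droplet, and a power law with small $\alpha$ binds such a droplet only weakly. The true range is much larger.

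\begin{theorem}\label{th:power}
There are constants $c_d,C_d>0$, depending only on $d$, with the following properties for $U=\kappa_\alpha|\bm x|^{-\alpha}$.
\begin{enumerate}
\item[(i)] If $\alpha\le c_d/\log n$, then $s_U(\ve)=\sMF(\ve)$ for every $n$-state model and every $\ve$, and every equilibrium profile is uniform.
\item[(ii)] If $n\ge3$ and $C_d/\log n\le\alpha<d$, then $s_U>\sMF$ for some $n$-state model at some energy.
\end{enumerate}
\end{theorem}

The potential enters the proof of (i) only through the next estimate, which is proved in Appendix~\ref{app:A}. It is a variant of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}.

\begin{lemma}\label{lem:HLS}
There is $A=A(d)$ such that, for $0\le\alpha\le d/2$ and every $g:\mathbb T^d\to[0,1]$ with mean $\mu>0$,
\[
\sum_{\bm k\ne0}|U_{\bm k}|\,|\hat g_{\bm k}|^2\le A\alpha\,\mu^{1-\alpha/d}\int g\log\frac g\mu\,d\bm x .
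\]
\end{lemma}

\subsection{Derivation of Theorem~\ref{th:power}(i)}

Fix a profile and discard the states with $\bar p_a=0$. Put
\[
\ell_a=-\log\bar p_a,\qquad \Delta_a=\int p_a\log\frac{p_a}{\bar p_a}\,d\bm x,\qquad \Lambda=12\log n>8,\qquad\delta=eA\alpha .
\]
Then $0\le\Delta_a\le\bar p_a\ell_a$ and $\sum_a\Delta_a=\Delta$. We may assume $\alpha>0$, and we choose $c_d$ so that
\begin{equation}
\alpha\Lambda\le d,\qquad 128\,\delta\Lambda\le1 .
\label{eq:cd}
\end{equation}

Call a state \emph{common} if $\ell_a\le\Lambda$ and \emph{rare} otherwise, and let $\cC$ be the set of common states. The matrix $\Sigma=\sum_{\bm k\ne0}|U_{\bm k}|\,\hat p_{\bm k}\hat p_{\bm k}^\dagger$ is real and positive semidefinite, and its rows sum to zero. Lemma~\ref{lem:HLS} and \eqref{eq:cd} give
\begin{equation}
\Sigma_{aa}\le\delta\,\bar p_a\Delta_a\quad(a\in\cC),\qquad
\Sigma_{aa}\le\delta\,\bar p_a^{1/2}\Delta_a\quad(a\notin\cC).
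\label{eq:diag}
\end{equation}
Let $Z$ be a centered Gaussian vector with covariance $\Sigma$. Then $\sum_aZ_a=0$ and $G\le\E|Z|_J^2$.

Let $\mu=\sum_{a\in\cC}\bar p_a\ge1-n^{-11}$, and let $\rho$ be $\bar p$ conditioned on $\cC$. Define $Pv=v-(\sum_av_a)\rho$. If $Z_\cC$ denotes $Z$ with its rare entries set to zero, then
\begin{equation}
Z=PZ_\cC+\sum_{a\notin\cC}Z_a(\ee_a-\rho).
\label{eq:split}
\end{equation}
We bound both terms by means of \eqref{eq:chord}.

\paragraph{Step 1: rare states.}
For a rare state $a$, let $y(t)=\bar p+t(\ee_a-\rho)$. Then
\[
\frac{d}{dt}\,\omega(y(t))=\log\frac{\mu-t}{\bar p_a+t}-\omega(\rho).
\]
For $0\le t\le1/(2n)$ we have $n(\bar p_a+t)\le\frac12+n^{-11}\le\mu-t$. Since $\omega(\rho)\le\log n$, the derivative is nonnegative there, and $y(1/(2n))\in\cK$.

Next take $t'=\Delta_a/(1+\ell_a)\le\bar p_a$. In passing from $\bar p$ to $y(-t')$, the entropy term of state $a$ falls by at most $t'\ell_a$. The other terms together fall by at most $t'$, because $\eta'\ge-1$. The total loss is at most $\Delta_a\le\Delta$, so $y(-t')\in\cK$.

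Now \eqref{eq:chord} and \eqref{eq:diag} give
\[
\Sigma_{aa}|\ee_a-\rho|_J^2\le2n(1+\ell_a)e^{-\ell_a/2}\,\delta V\le\frac{4\delta V}{n^2},
\]
where we used $(1+\ell_a)e^{-\ell_a/4}\le2$ and $e^{-\ell_a/4}\le n^{-3}$. By Minkowski's inequality,
\begin{equation}
\Big(\E\Big|\sum_{a\notin\cC}Z_a(\ee_a-\rho)\Big|_J^2\Big)^{1/2}\le2\sqrt{\delta V}.
\label{eq:rare}
\end{equation}

\paragraph{Step 2: bounded displacements of the common states.}
On vectors supported on $\cC$ we use the inner product $\langle v,z\rangle=\sum_av_az_a/\bar p_a$ and its norm $\|\cdot\|$. On these vectors $P$ is the orthogonal projection onto the subspace $W$ of vectors with zero sum. We claim that
\begin{equation}
v\in W,\quad|v_a|\le\frac{\bar p_a}2\ \text{ for all }a,\quad\|v\|^2\le\frac\Delta{4\Lambda}
\qquad\Longrightarrow\qquad|v|_J\le2\sqrt V .
\label{eq:claim}
\end{equation}

Define $w\in W$ by $w_a=\bar p_a(\ell_a-\sum_b\rho_b\ell_b)$ for $a\in\cC$. Then $|w_a|\le\Lambda\bar p_a$. Let $z\in W$ satisfy $|z_a|\le\bar p_a$ for all $a$. Writing $I$ for relative entropy, we have
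\[
\omega(\bar p+z)=\omega(\bar p)+\langle w,z\rangle-I(\bar p+z\,\|\,\bar p),\qquad I(\bar p+z\,\|\,\bar p)\le\|z\|^2 .
\]
Hence $\bar p+z\in\cK$ as soon as
\begin{equation}
\|z\|^2-\langle w,z\rangle\le\Delta .
\label{eq:test}
\end{equation}

If $|\langle w,v\rangle|\le\Delta/2$, then $z=\pm v$ satisfy \eqref{eq:test}, and $|v|_J^2\le V$. Otherwise we may assume $\langle w,v\rangle>\Delta/2$. Put $\zeta=\langle w,v\rangle/\|w\|^2$. Then
\[
\zeta\langle w,v\rangle=\zeta^2\|w\|^2\le\|v\|^2\le\frac\Delta{4\Lambda},\qquad\text{so}\qquad\zeta\le\frac1{2\Lambda}.
\]
The vectors $\pm(v-\zeta w)$ have entries bounded by $\bar p_a$, are orthogonal to $w$, and have norm at most $\|v\|$. They satisfy \eqref{eq:test}, so $|v-\zeta w|_J^2\le V$.

Along $w$ we use an asymmetric chord, with $t=1/\Lambda$ and $t'=\zeta^2\Lambda\le1/\Lambda$. The entries of $tw$ and $-t'w$ are bounded by $\bar p_a$. For these two vectors the left side of \eqref{eq:test} equals, respectively,
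\[
(t^2-t)\|w\|^2\le0\qquad\text{and}\qquad(t'^2+t')\|w\|^2\le2\Lambda\zeta^2\|w\|^2\le\Delta/2 .
\]
Since $tt'=\zeta^2$, \eqref{eq:chord} gives $|\zeta w|_J^2\le V$. The triangle inequality proves \eqref{eq:claim}.

\paragraph{Step 3: replacing the Gaussian vector by a bounded one.}
We use the sign rounding from the positive-semidefinite Grothendieck inequality \cite{Rietz,Nesterov}. Put $\xi_a=\Sigma_{aa}^{1/2}\operatorname{sgn}Z_a$ for $a\in\cC$, and $\xi_a=0$ otherwise. For $a,b\in\cC$ we have $\E\,\xi_aZ_b=\sqrt{2/\pi}\,\Sigma_{ab}$. Thus $\xi-\sqrt{2/\pi}\,Z_\cC$ is uncorrelated with $Z_\cC$, and
\[
\E|PZ_\cC|_J^2\le\frac\pi2\,\E|P\xi|_J^2 .
\]
By \eqref{eq:diag} and $\Delta_a\le\Lambda\bar p_a$, every outcome satisfies $\|\xi\|^2\le\delta\Delta$ and $|\xi_a|\le\sqrt{\delta\Lambda}\,\bar p_a$. Hence $\|P\xi\|^2\le\delta\Delta$ and $|(P\xi)_a|\le2\sqrt{\delta\Lambda}\,\bar p_a$. We can therefore apply \eqref{eq:claim} to $v=P\xi/(4\sqrt{\delta\Lambda})$, which gives
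\[
\E|PZ_\cC|_J^2\le32\pi\,\delta\Lambda V .
\]

Combining this with \eqref{eq:split}, \eqref{eq:rare} and \eqref{eq:cd}, we obtain
\[
G\le\big(\sqrt{32\pi\Lambda}+2\big)^2\delta V\le121\,\delta\Lambda V\le\tfrac{121}{128}V .
\]
Lemma~\ref{lem:comp} completes the proof. \qed

\subsection{Derivation of Theorem~\ref{th:power}(ii)}

This part is an instance of the local instability found in \cite{Mori}. Let $U_1$ be the eigenvalue at $\bm k=(1,0,\dots,0)$. It is continuous in $\alpha\in(0,d)$, and it is positive because $U$ decreases strictly in $|x_1|$. It tends to $1$ as $\alpha\to d$, and $U_1/\alpha\to-\int\log|\bm x|\cos(2\pi x_1)\,d\bm x>0$ as $\alpha\to0$. Hence there is $c'_d>0$ with
\begin{equation}
\Um\ge U_1\ge c'_d\,\alpha .
\label{eq:U1}
\end{equation}

Take the spin of \eqref{eq:one} with $J=1$ and $h=0$, so that $\sMF(-\frac18)=\omega(\frac12)$. The profile $m=\frac12-\frac12U_1t^2+t\cos2\pi x_1$ has $\cU[m]\le-\frac18$. Its entropy is
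\[
\omega(\tfrac12)+t^2\big[\tfrac12U_1\log(n-1)-1\big]+O(t^3).
\]
So exactness fails if $U_1\log(n-1)>2$. Since $\log(n-1)>\frac12\log n$ for $n\ge3$, we may take $C_d=4/c'_d$. \qed

\section{Application to generalized Potts models}

The examples of \cite{Mori} have $d=2$ and $\alpha=1$, for which the numerical value $\Um\approx0.310$ is reported in \cite{Mori2011}. In Appendix~\ref{app:B} we prove
\begin{equation}
\Um<\tfrac5{16}=0.3125\qquad(d=2,\ \alpha=1).
\label{eq:516}
\end{equation}

\subsection{$\alpha$-Potts model with annealed vacancies}

Each site is vacant or carries one of two colors. If $p_0$ is the density of vacancies, then
\[
\cE(p)=-\tfrac12(p_1^2+p_2^2)-Dp_0 .
\]
This is a three-state model, and $5/16<1/3$. By Theorem~\ref{th:univ}, \emph{for $d=2$ and $\alpha=1$ the mean-field theory is exact, and all equilibrium profiles are uniform, for every $D$ and every energy.} This settles the window left open in \cite{Mori}. The same conclusion holds for every other three-state model, for instance the Blume--Capel model with arbitrary crystal and magnetic fields.

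\subsection{$\alpha$-Potts model with invisible states}

There are now two colors and $R\ge1$ states that do not interact. For color densities $y=(y_1,y_2)$ and $y_0=1-y_1-y_2$,
\[
\cE(y)=-\tfrac12|y|^2,\qquad\omega(y)=\eta(y_0)+\eta(y_1)+\eta(y_2)+y_0\log R .
\]
Here Theorem~\ref{th:opt} can be evaluated almost exactly. For $0<v<2$, define
\[
B(\ell)=\frac\ell{e^\ell-1},\qquad\Phi(v)=\inf_{\ell\in\mathbb R}\Big[\ell+\frac{2B(\ell)}v\Big].
\]
The function $\Phi$ is decreasing.

\begin{proposition}\label{prop}
Let $0<u<1$ and $\theta=e/[(1-u)R+e]$.
\begin{enumerate}
\item[(i)] If $R+e\le\exp\Phi(u(1+\theta^2))$, the mean-field theory is exact at all energies for every potential with $\Um\le u$.
\item[(ii)] If $R+1>\exp\Phi(u)$, it fails at some energy for some potential with $\Um=u$.
\end{enumerate}
\end{proposition}

We use the refined Pinsker inequality of Ordentlich and Weinberger \cite{OW}, which is dual to the inequality of Kearns and Saul \cite{KS}. For probability vectors $(y_0,y_1,y_2)$ and $(y'_0,y'_1,y'_2)$, it gives
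\begin{equation}
I(y'\|y)\ge\frac\ell{1-2y_1}(y_1'-y_1)^2=\frac{B(\ell)}{y_1}(y_1'-y_1)^2,\qquad\ell=\log\frac{1-y_1}{y_1}.
\label{eq:OW}
\end{equation}
Equality holds when $y_1'=1-y_1$ and $y'_2/y'_0=y_2/y_0$.

\begin{proof}
We first spell out Theorem~\ref{th:opt}(iii) for an optimal mixture with mean $m$ whose values all satisfy $y_1\ge y_2$. If $T=0$, strict convexity of $\mathcal L$ leaves only the value $(1,0)$. Otherwise put $\beta=1/T$. Every value $y$ maximizes $F=\omega+\beta\mathcal L$, and it is an interior point because $\eta'(0)=\infty$. Stationarity gives
\begin{gather}
\log(Ry_a/y_0)=\beta[uy_a+(1-u)m_a]\qquad(a=1,2),\label{eq:stat}\\
F(y')-F(y)=\tfrac12\beta u|y'-y|^2-I(y'\|y)\qquad\text{for all }y'.\label{eq:diff}
\end{gather}

(i) Suppose $S_u(\ve)>\sMF(\ve)$, and take a finitely valued optimal mixture. Sorting the two colors in each value preserves the entropy and $\E|X|^2$, and does not decrease $|\E X|$. So we may assume that all values satisfy $y_1\ge y_2$. The mixture is not constant. Hence its entropy is below $\max\omega$, and $T>0$.

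The second derivative of $F$ along $(1,-1)$ is nonpositive at each value, which gives $\beta uy_2\le1$. In this range $\log y_2-\beta uy_2$ increases strictly with $y_2$, and by \eqref{eq:stat} it equals $\log y_0$ plus a constant. Among the values, a larger $y_0$ therefore means a larger $y_2$ and a smaller $y_1$.

Let $y$ be the value with the largest $y_0$, so that $m_1>y_1$ and $m_2<y_2$. Subtracting the two equations \eqref{eq:stat} gives
\[
\beta(y_1-y_2)<\log(y_1/y_2)\le(y_1-y_2)/y_2 .
\]
Thus $\beta y_2<1$. Then \eqref{eq:stat} gives $y_2<ey_0/R$, so $R/y_0<(R+e)/(1-y_1)$. With $\ell$ as in \eqref{eq:OW},
\begin{equation}
\beta y_1<\log(Ry_1/y_0)<\log(R+e)-\ell .
\label{eq:by1}
\end{equation}

Let $y'$ be another value, and put $\delta_a=|y_a-y'_a|$, so that $\delta_1=\delta_0+\delta_2$. Since $\beta\delta_2\le\delta_2/y_2\le\log(y_2/y_2')$, equation \eqref{eq:stat} yields
\[
\log(y_0/y_0')=\log(y_2/y_2')-\beta u\delta_2\ge(1-u)\log(y_2/y_2').
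\]
That is, $1-\delta_2/y_2\ge(1-\delta_0/y_0)^{1/(1-u)}$. Bernoulli's inequality gives
\[
\delta_2\le\frac{y_2\,\delta_0}{(1-u)y_0}\le\frac{e\,\delta_0}{(1-u)R},
\]
and hence $\delta_2\le\theta\delta_1$. As $F(y')=F(y)$, \eqref{eq:diff} and \eqref{eq:OW} imply $\frac12\beta u(1+\theta^2)\ge B(\ell)/y_1$. Together with \eqref{eq:by1}, this gives $\log(R+e)>\Phi(u(1+\theta^2))$, contrary to the hypothesis.

(ii) We first show that the density $y_1$ of the mean-field equilibrium takes every value between $1/(R+2)$ and $1$. For $\sqrt2/(R+2)\le r\le1$, an equilibrium at energy $-r^2/2$ is obtained by maximizing $\omega$ on the arc $|y|=r$, $y_1\ge y_2$. We parametrize the arc by $Q=y_1+y_2\in[r,\min(1,\sqrt2\,r)]$. The first logarithm in \eqref{eq:pair} then becomes
\[
\log\frac{(Q+\tau)^2+\tau^2-r^2}{2\tau^2},
\]
which is concave in $Q$ because $\tau^2-r^2<(Q+\tau)^2$. Since $\eta(1-Q)$ is strictly concave, the maximizer is unique, and so it depends continuously on $r$. At the two ends of the range of $r$, it has $y_1=1/(R+2)$ and $y_1=1$.

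Choose $\ell\ne0$ with $\ell+2B(\ell)/u<\log(R+1)$. Then $1/(1+e^\ell)>1/(R+2)$, so there is an equilibrium $y$ with $y_1=1/(1+e^\ell)$. Suppose that $S_u=\sMF$ at its energy. Then the constant mixture $y$ is optimal, and \eqref{eq:stat} holds with $m=y$. It gives $y_2>y_0/R$, and hence
\[
\beta y_1=\log(Ry_1/y_0)>\log(R+1)-\ell>2B(\ell)/u .
\]
For the point $y'$ that gives equality in \eqref{eq:OW}, the difference \eqref{eq:diff} is then positive. This contradicts the maximality of $y$, and Theorem~\ref{th:opt} gives (ii).
\end{proof}

Since $B$ is convex, the infimum defining $\Phi(v)$ is attained where $v=-2B'(\ell)$. The choices $\ell=1$, $2$ and $2.45$ give
\[
e^{\Phi(0.677)}>15.15,\qquad e^{\Phi(0.411)}>33.89,\qquad e^{\Phi(0.3175)}>49.75 .
\]
For $u=5/16$, the number $u(1+\theta^2)$ is below $0.625$ for all $R$, below $0.33$ for $R\ge13$, and below $0.317$ for $R\ge32$. The three inequalities therefore verify the hypothesis of (i) for $R\le12$, for $13\le R\le31$ and for $32\le R\le47$, respectively. By \eqref{eq:516}, \emph{for $d=2$ and $\alpha=1$ the mean-field theory is exact at all energies for every $R\le47$.}

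Little more can be extracted from $\Um$. The choice $\ell=2.45$ shows that $e^{\Phi(0.31)}<52$. So for $R\ge51$ and any $u\ge0.31$, exactness fails for some potential with $\Um=u$.

For small $\alpha$ the shape of the potential matters much more. Taking $e^\ell=1+u^{-1}\log(1/u)$ shows that $e^{\Phi(u)}=O(u^{-1}\log(1/u))$ as $u\to0$. Combining this with \eqref{eq:U1}, Proposition~\ref{prop}(ii) and Theorem~\ref{th:power}, we find a constant $C=C(d)$ with the following property. \emph{If $\alpha$ is small and
\[
\frac C\alpha\log\frac1\alpha\le R\le e^{c_d/\alpha}-2,
\]
then the mean-field theory is exact at all energies for the power law, but not for some other potential with the same $\Um$.}

\section{Conclusion and discussion}

The condition $\Um\le u_c(\ve)$ is the weakest sufficient condition for exactness that can be stated through $\Um$ and mean-field quantities. The last example shows that no condition of this type can also be necessary for each individual potential.

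For discrete spins, the number of states alone guarantees exactness. The threshold in $\Um$ lies between $1/n$ and $e/n$, and the threshold in the exponent of a power law is of order $1/\log n$. Below these thresholds the whole positive-temperature microcanonical phase diagram of the mean-field model, including negative specific heats and temperature jumps, is shared by the decaying interaction.

We have not determined the best constants in Theorems~\ref{th:univ} and \ref{th:power}. Nor have we located the value of $R$ at which exactness is lost for the two-dimensional $1/r$ potential itself. It lies above $47$ and, by the numerical stability analysis of \cite{Mori}, not above about $260$.

\appendix

\section{Proof of Lemma~\ref{lem:HLS}}\label{app:A}

Here $C$ denotes constants that depend only on $d$, and we may assume $\alpha>0$. The identity
\[
|\bm x|^{-\alpha}=\frac\alpha{\Gamma(1+\alpha/2)}\int_0^\infty r^{\alpha-1}e^{-r^2|\bm x|^2}dr
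\]
and the bound $\kappa_\alpha\le(\sqrt d/2)^\alpha$ give
\begin{equation}
|U_{\bm k}|\le C\alpha\int_0^\infty r^{\alpha-1}\Gamma_r(\bm k)\,dr,\qquad\Gamma_r(\bm k)=\prod_{i=1}^d|\gamma_r(k_i)|,
\label{eq:gauss}
\end{equation}
where $\gamma_r(j)=\int_{-1/2}^{1/2}e^{-r^2x^2}\cos(2\pi jx)\,dx$.

Clearly $|\gamma_r(j)|\le\min(1,\sqrt\pi/r)$. On $[-\frac12,\frac12]$, the derivative of $e^{-r^2x^2}$ is bounded by $\min(r,r^2)$ and has at most three monotone pieces. Two integrations by parts therefore give $|\gamma_r(j)|\le C\min(r,r^2)/j^2$ for $j\ne0$. It follows that $\sum_{j\ne0}|\gamma_r(j)|\le C\min(1,r^2)$. With $\tau=\max(1,r^d)$, we obtain
\[
\sum_{\bm k\ne0}\Gamma_r(\bm k)\le C\min(1,r^2),\qquad
\sup_{\bm k\ne0}\Gamma_r(\bm k)\le\frac{C\min(1,r^2)}\tau .
\]

Put $\phi=g/\mu-1$, so that $-1\le\phi\le1/\mu$ and $\int|\phi|\le2$. Split $\phi$ into its parts on $\{|\phi|>\tau\}$ and on $\{|\phi|\le\tau\}$. Each squared Fourier coefficient of the first part is at most $2\int_{|\phi|>\tau}|\phi|$. For the second part we use Parseval's identity. This gives
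\[
\sum_{\bm k\ne0}\Gamma_r(\bm k)|\hat\phi_{\bm k}|^2\le C\min(1,r^2)\int\min\big(|\phi|,\phi^2/\tau\big)\,d\bm x .
\]
For $\alpha\le d/2$, splitting the $r$ integral at $1$ and at $|\phi|^{1/d}$ yields
\[
\int_0^\infty r^{\alpha-1}\min(1,r^2)\min\big(|\phi|,\phi^2/\tau\big)\,dr\le
\begin{cases}C\phi^2,&|\phi|\le1,\\ C\phi^{1+\alpha/d}(1+\log\phi),&\phi>1.\end{cases}
\]
In both cases the right side is at most $C\mu^{-\alpha/d}[(1+\phi)\log(1+\phi)-\phi]$. The bracket integrates to $\mu^{-1}\int g\log(g/\mu)$, and $\hat g_{\bm k}=\mu\hat\phi_{\bm k}$ for $\bm k\ne0$. Inserting these facts into \eqref{eq:gauss} proves the lemma. \qed

\section{Interaction eigenvalues for $d=2$ and $\alpha=1$}\label{app:B}

Let $f(t)=\sin(\pi t)/(\pi t)$. We cut the square along its diagonals and integrate radially in each triangle. This gives
\[
\mathcal N\,U_{\bm k}=\Theta(k_1,k_2)+\Theta(k_2,k_1),\qquad
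\Theta(a,b)=\int_{-1}^1\frac{f(a+bt)}{\sqrt{1+t^2}}\,dt,
\]
with $\mathcal N=4\log(1+\sqrt2)$. Since $5\mathcal N/16>1.1017$, it suffices to prove $\mathcal NU_{\bm k}\le1.101$ for nonzero $\bm k$ with $k_1\ge k_2\ge0$.

Put $I_0=\int_0^1f=\operatorname{Si}(\pi)/\pi<0.5895$. The integral of $f$ is at most $2I_0$ over any interval, and at most $I_0$ over any interval in $[0,\infty)$. The weight $(1+t^2)^{-1/2}$ is an average of indicator functions of subintervals of $[-1,1]$.

If $k_1\ge2$, these facts give $\Theta(k_2,k_1)\le2I_0/k_1\le I_0$. The term $\Theta(k_1,k_2)$ vanishes for $k_2=0$ and is at most $I_0/2$ for $k_2\ge2$. For $k_2=1$ it is at most $\pi^{-1}\log3$, because $|f(t)|\le1/(\pi t)$. Hence $\mathcal NU_{\bm k}<0.94$.

For $\bm k=(1,1)$, we use $f\le0$ on $[1,2]$ and $\int_1^2f\le-\pi^{-2}$. This gives $\mathcal NU_{\bm k}\le2(I_0-2^{-1/2}\pi^{-2})<1.04$.

For $\bm k=(1,0)$ we have $\mathcal NU_{\bm k}=2\int_0^1f(t)(1+t^2)^{-1/2}dt$. The function $(1+z)^{-1/2}$ has a negative third derivative, so for $z\ge0$ it lies below its Hermite interpolant at the nodes $0,\frac9{16},\frac9{16}$. Rounding the coefficients upward gives
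\[
(1+z)^{-1/2}\le1-0.455z+0.177z^2 .
\]
Since $\int_0^1t^2f=\pi^{-2}$ and $\int_0^1t^4f=\pi^{-2}-6\pi^{-4}$,
\[
\mathcal NU_{\bm k}\le2\,(0.5895-0.455\times0.10132+0.177\times0.03973)<1.101 .
\]
This proves \eqref{eq:516}. \qed

\end{document}
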